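# Local uniqueness suffices: a short proof of the quenched invariance principle on correlated percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procaccia, Rosenthal and Sapozhnikov proved a quenched invariance principle for random walk on the infinite cluster of percolation models satisfying five axioms. We give a short proof that uses only two of them, ergodicity and local uniqueness, both in weakened form. It needs no renormalization, no heat kernel estimate and no isoperimetric inequality on the cluster.

## 1. Introduction

Let $d\ge2$ and $\Omega=\{0,1\}^{\mathbb Z^d}$, with shifts $(\tau_x\omega)(y)=\omega(x+y)$. We write $|x|$ for the supremum norm and $x\sim y$ for nearest neighbours. Put $B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$ and $B_r=B(0,r)$.

View $\mathcal S=\{x:\omega(x)=1\}$ as an induced subgraph of $\mathbb Z^d$. Let $\mathcal S_r$ be the union of its components of $\ell^1$-diameter at least $r$, and $\mathcal C$ the union of its infinite components. Let $G_R$ be the event that

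- $\mathcal S_R\cap B_R\neq\emptyset$, and
- any two points of $\mathcal S_{R/10}\cap B_R$ are connected in $\mathcal S\cap B_{2R}$.

When $0\in\mathcal C$, let $\mathbf P_\omega$ be the law of the following walk $(X_k)$ started at $0$. It jumps to each neighbour in $\mathcal S$ with probability $1/(2d)$, and otherwise stays put. Extend $X$ to real times by linear interpolation.

**Theorem.** *Let $\mathbb P$ be a probability measure on $\Omega$ that is invariant and ergodic under the group of shifts. Suppose that*
$$\mathbb P(G_R^c)=O(R^{-q})\quad\text{for some }q>d^2. \tag{LU}$$
*Then $\mathbb P(0\in\mathcal C)>0$. Put $\mathbb P_0=\mathbb P(\,\cdot\mid 0\in\mathcal C)$. There is a deterministic positive definite matrix $\Sigma$ such that, for $\mathbb P_0$-almost every $\omega$ and all $T>0$, the law of $(X_{nt}/\sqrt n)_{0\le t\le T}$ under $\mathbf P_\omega$ converges weakly on $C([0,T],\mathbb R^d)$ to that of a centred Brownian motion with covariance $\Sigma$.*

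*If reflections and rotations of $\mathbb Z^d$ by $\pi/2$ preserve $\mathbb P$, then $\Sigma$ is a positive multiple of the identity.*

This contains the main theorem of Procaccia, Rosenthal and Sapozhnikov [PRS, Theorem 1.1]. They obtain the same conclusion for each member of a family $(\mathbb P^u)$ satisfying the five axioms of Drewitz, Ráth and Sapozhnikov [DRS]:

- **P1:** every nontrivial shift is measure preserving and ergodic.
- **P2:** the family is monotone in $u$.
- **P3:** a decoupling inequality holds for monotone events.
- **S1:** for some $\Delta>0$ and all large $R$, each condition defining $G_R$ fails with probability at most $\exp(-(\log R)^{1+\Delta})$.
- **S2:** $\mathbb P^u(0\in\mathcal C)$ is positive and continuous in $u$.

P1 implies our ergodicity hypothesis, and S1 implies (LU) for every $q$.

### Previous proofs

For Bernoulli percolation the result is due to Sidoravicius and Sznitman [SS] when $d\ge4$, and to Berger and Biskup [BB] and Mathieu and Piatnitski [MP] when $d\ge 2$. I know of two proofs under the five axioms.

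1. The proof in [PRS] establishes an isoperimetric inequality on the cluster by multiscale renormalization. It combines this with the chemical distance theorem of [DRS] and the heat kernel method of Biskup and Prescott [BP].
2. Deuschel, Nguyen and Slowik [DNS] use an anchored Sobolev inequality and Moser iteration, and also allow degenerate conductances. They assume volume regularity and a relative isoperimetric inequality in mesoscopic balls. Under the five axioms, these assumptions are supplied by Sapozhnikov [Sa], again by multiscale renormalization.

Alves and Sapozhnikov [AS] later replaced P3 by a weaker decoupling inequality. Large-scale volume regularity and isoperimetry remain the assumptions on the cluster in recent work such as [ACSY].

### What is new

The proof below removes the multiscale geometry on which both earlier proofs rest. As a result P2, P3 and S2 are unnecessary, and a polynomial bound suffices in S1.

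We extend a function from $\mathcal C$ to $\mathbb Z^d$ by giving each point the value at the nearest cluster point. In gradient estimates this costs a stationary weight $w$, and (LU) gives $w\in L^p$ for some $p>d$. The ordinary Sobolev inequality of $\mathbb Z^d$ then yields a maximum principle on small subsets of $\mathcal C$ (Lemma 2). That principle makes the corrector uniformly sublinear.

The weight enters the maximum principle only through its $\ell^p$ norm, which we need only on boxes centred at the origin. The ergodic theorem controls this norm. We never have to show that defects of the cluster are well separated, which is the purpose of decoupling in the earlier proofs. The isoperimetric inequalities of [PRS, Sa] are of independent interest, and are neither used nor reproved here.

Several ingredients have precedents:

- The corrector and the martingale argument go back to [Ko, KV]; see [BB, MP] for clusters.
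- Comparing gradients along paths is classical [DS]. Extensions that lose some integrability appear in [AD, Hei].
- Proving sublinearity first on average, and absorbing a weight by Hölder's inequality, follows [ADS].
- The truncation in Lemma 2 is Stampacchia's [St].
- Closing a two-scale inequality with a crude polynomial bound is taken from [BP].

### Notation and standard tools

For a real function $v$ with domain $V\in\{\mathcal C,\mathbb Z^d\}$, put
$$Dv(x)=\max\{|v(y)-v(x)|:y\in V,\ y\sim x\}\qquad(x\in V),$$
and $Dv=0$ outside $V$. A function $h$ on $\mathcal C$ is *harmonic* if $\sum_{y\in\mathcal C,\,y\sim x}(h(y)-h(x))=0$ for every $x\in\mathcal C$. A random field is *stationary* if it has the form $x\mapsto Y(\tau_x\omega)$. We write $\mathcal C_n=\mathcal C\cap B_n$. Constants $C$ are deterministic and may change from line to line.

We use only the following classical results.

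**Lattice inequalities** (see, e.g., [BR, Lemmas 2.1 and 2.2]). For $f:\mathbb Z^d\to\mathbb R$, with $C=C(d)$,
$$\|f\|_{\ell^{d/(d-1)}}\le C\sum_{\mathbb Z^d}Df\quad\text{if $f$ has finite support}, \tag{Sob}$$
$$\min_{c\in\mathbb R}\sum_{B_n}|f-c|\le Cn\sum_{B_n}Df. \tag{Poin}$$

**Ergodic theorems** [Kr]. If $Y\in L^1(\mathbb P)$, then $|B_n|^{-1}\sum_{x\in B_n}Y(\tau_x\omega)\to\mathbb EY$ almost surely. For a stationary Markov chain with only trivial invariant sets, time averages of an integrable function converge almost surely to its mean.

**Martingale invariance principle** [Hel]. Let $M$ be a square-integrable martingale in $\mathbb R^d$ with $M_0=0$ and increments $\delta_k=M_{k+1}-M_k$. Suppose that, almost surely,
$$\frac1n\sum_{k<n}E[\delta_k\delta_k^{\mathsf T}\mid\mathcal F_k]\to\Sigma,\qquad \frac1n\sum_{k<n}E\big[|\delta_k|^2\mathbf 1_{\{|\delta_k|>\varepsilon\sqrt n\}}\mid\mathcal F_k\big]\to0$$
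for a deterministic $\Sigma$ and every $\varepsilon>0$. Then the linearly interpolated process $M_{nt}/\sqrt n$ converges in law, on each $C([0,T],\mathbb R^d)$, to centred Brownian motion with covariance $\Sigma$.

## 2. Extending functions from the cluster to the lattice

Fix $p$ with $d<p<q/d$. Whenever $\mathcal C$ is nonempty and connected, define for $x,z\in\mathbb Z^d$:

- $\pi(x)$, the point of $\mathcal C$ nearest to $x$, with ties broken lexicographically;
- $\rho(x)$, the least integer $r\ge0$ such that $\pi(x)$ and all $\pi(y)$, $y\sim x$, lie in one component of $\mathcal C\cap B(x,r)$;
- $w(z)=\#\{x\in\mathbb Z^d:|x-z|\le\rho(x)\}$.

The fields $\rho$ and $w$ are stationary, and each $z$ has at most $w(z)$ preimages under $\pi$.

Extend $v:\mathcal C\to\mathbb R$ to $\mathbb Z^d$ by $\bar v=v\circ\pi$. For $y\sim x$, join $\pi(x)$ to $\pi(y)$ by a simple path in $\mathcal C\cap B(x,\rho(x))$. This gives the first inequality below, and summing it over $x$ gives the second:
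$$D\bar v(x)\le\sum_{z\in B(x,\rho(x))}Dv(z),\qquad\qquad \sum_{\mathbb Z^d}D\bar v\le\sum_{\mathcal C}w\,Dv. \tag{1}$$

The next lemma is our only use of (LU).

**Lemma 1.** *Almost surely $\mathcal C$ is nonempty and connected. Moreover $\mathbb P(0\in\mathcal C)>0$, and*
$$\|w(0)\|_{L^p(\mathbb P)}\le\Lambda:=\sum_{x\in\mathbb Z^d}\mathbb P(\rho(0)\ge|x|)^{1/p}<\infty.$$

*Proof.* For an integer $R\ge1$ let $E_R=\bigcap_{k\ge0}G_{2^kR}$. Then $\mathbb P(E_R^c)\le CR^{-q}$.

On $E_R$, choose $x_k\in\mathcal S_{2^kR}\cap B_{2^kR}$. The event $G_{2^{k+1}R}$ connects $x_k$ to $x_{k+1}$. So the component of $x_0$ has infinite diameter, and $x_0\in\mathcal C\cap B_R$. Any two points of $\mathcal C$ lie in some $B_{2^kR}$, and are therefore connected. Letting $R\to\infty$ proves the first assertion, and shift invariance gives $\mathbb P(0\in\mathcal C)>0$.

On $E_R$, every $y$ with $|y|\le1$ satisfies
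$$|\pi(y)|\le|y|+|y-x_0|\le R+2\le4R.$$
The event $G_{4R}$ connects these points $\pi(y)$ inside $B_{8R}$. Hence $\mathbb P(\rho(0)>8R)\le CR^{-q}$, and $\Lambda<\infty$ because $q/p>d$. Finally, apply Minkowski's inequality to $w(0)=\sum_x\mathbf 1_{\{\rho(x)\ge|x|\}}$. ∎

## 3. A maximum principle on small sets

This section is deterministic. Fix $\omega$ such that $\mathcal C$ is nonempty and connected and $w$ is finite everywhere. For $A\subset\mathcal C$, let $\widehat A$ consist of $A$ and its neighbours in $\mathcal C$. Put $\gamma=\frac1d-\frac1p>0$.

**Lemma 2.** *Let $A\subset\mathcal C$ be finite and $K>0$. Let $h,\psi:\mathcal C\to\mathbb R$, with $h$ harmonic, $D\psi\le K$, and $h\le\psi$ on $\widehat A\setminus A$. Then, with $C=C(d,p)$,*
$$h-\psi\le CK\,\|w\|_{\ell^p(\widehat A)}\,|A|^{\gamma}\quad\text{on }A.$$

*Proof.* For $t\ge0$ put
$$A_t=\{x\in A:h(x)-\psi(x)>t\},\qquad v=(h-\psi-t)\mathbf 1_{A_t}.$$
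By hypothesis, $v=(h-\psi-t)_+$ on $\widehat A$.

Orient the edges of $\mathcal C$ arbitrarily, and write $\nabla$ for the difference along an edge. At most $2d|A_t|$ edges have $\nabla v\ne0$, and these have both ends in $\widehat A$. Since $(a_+-b_+)^2\le(a_+-b_+)(a-b)$, every edge satisfies $(\nabla v)^2\le\nabla v\,\nabla(h-\psi)$. Also $\sum\nabla v\,\nabla h=0$, by summation by parts. Therefore
$$\sum(\nabla v)^2\le K\sum|\nabla v|\le K(2d|A_t|)^{1/2}\Big(\sum(\nabla v)^2\Big)^{1/2},$$
which gives $\|Dv\|_{\ell^2}\le CK|A_t|^{1/2}$.

Let $s>0$. The extension $\bar v$ has finite support and exceeds $s$ on $A_{t+s}$. The function $Dv$ is supported on at most $(2d+1)|A_t|$ points, all in $\widehat A$. By (Sob), (1) and Hölder's inequality (note that $p>2$),
$$s|A_{t+s}|^{1-\frac1d}\le C\sum_{\mathcal C}w\,Dv\le C\|w\|_{\ell^p(\widehat A)}\|Dv\|_{\ell^2}|A_t|^{\frac12-\frac1p}\le L|A_t|^{1-\frac1p},$$
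where $L=CK\|w\|_{\ell^p(\widehat A)}$.

If $A_t\neq\emptyset$, the choice $s=2L|A_t|^\gamma$ yields $|A_{t+s}|\le\frac12|A_t|$. Start at $t=0$ and repeat this step until the set is empty. The level reached is at most
$$2L\sum_{j\ge0}(2^{-j}|A|)^\gamma=CL|A|^\gamma.\qquad∎$$

## 4. The corrector

Let $U=\{e\in\mathbb Z^d:e\sim0\}$. Define a finite measure $\mu$ on $\Omega\times U$ by
$$\int F\,d\mu=\mathbb E\sum_{e\in U}\mathbf 1_{\{0,e\in\mathcal C\}}F(\omega,e).$$
By shift invariance, $\mu$ is preserved by the *edge reversal* $(\omega,e)\mapsto(\tau_e\omega,-e)$.

**Lemma 3.** *There are $H\in L^2(\mu;\mathbb R^d)$ and a random function $\chi:\mathcal C\to\mathbb R^d$, with $\chi(\pi(0))=0$, such that almost surely:*

*(a) $h(x)=x+\chi(x)$ is harmonic, and $h(x+e)-h(x)=H(\tau_x\omega,e)$ for all neighbours $x,x+e\in\mathcal C$;*

*(b) each coordinate $\chi_i$ satisfies*
$$\max_{\mathcal C_n}\chi_i-\min_{\mathcal C_n}\chi_i=O(n^d),\qquad \min_{c\in\mathbb R}\sum_{\mathcal C_n}|\chi_i-c|=o(n^{d+1}).$$

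*Proof.* Fix $i$. For bounded measurable $f:\Omega\to\mathbb R$, put $\partial f(\omega,e)=f(\tau_e\omega)-f(\omega)$. Let $\ell(\omega,e)$ be the $i$th coordinate of $e$. Let $F$ be the orthogonal projection of $-\ell$ onto the closure of $\{\partial f\}$ in $L^2(\mu)$, and set $H_i=\ell+F$.

(a) The function $H_i$ is orthogonal to every $\partial f$ and changes sign under edge reversal. Thus
$$0=\int H_i\,\partial f\,d\mu=-2\int H_i(\omega,e)f(\omega)\,d\mu$$
for all bounded $f$. It follows that
$$\sum_{e\in U}\mathbf 1_{\{0,e\in\mathcal C\}}H_i(\omega,e)=0\quad\text{almost surely}. \tag{2}$$

Choose bounded $f_k$ with $\partial f_k\to F$ both in $L^2(\mu)$ and $\mu$-almost everywhere. Almost surely, $\partial f_k(\tau_x\omega,e)\to F(\tau_x\omega,e)$ for all neighbours $x,x+e\in\mathcal C$. Summing along a path in $\mathcal C$ shows that
$$\chi_i(x)=\lim_{k\to\infty}\big[f_k(\tau_x\omega)-f_k(\tau_{\pi(0)}\omega)\big]$$
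exists for every $x\in\mathcal C$. Its increment from $x$ to $x+e$ is $F(\tau_x\omega,e)$. Now (a) follows from (2) and its translates.

(b) For bounded $f$, put $g(x)=\chi_i(x)-f(\tau_x\omega)$ on $\mathcal C$. The base point $\pi(0)$ cancels in differences of $\chi_i$, so $Dg$ and $D\bar g$ are stationary. Also $\mathbb E[Dg(0)^2]\le\|F-\partial f\|_{L^2(\mu)}^2$. By (1), Cauchy–Schwarz and $p>2$,
$$\mathbb E\,D\bar g(0)\le\sum_{z}\mathbb P(\rho(0)\ge|z|)^{1/2}\,\mathbb E[Dg(z)^2]^{1/2}\le\Lambda\|F-\partial f\|_{L^2(\mu)}.$$
The ergodic theorem therefore gives, almost surely,
$$\lim_{n\to\infty}n^{-d}\sum_{B_n}D\bar g\le2^d\Lambda\|F-\partial f\|_{L^2(\mu)}. \tag{3}$$

Any two points of $B_n$ are joined by a simple lattice path in $B_n$. So the oscillation of $\chi_i$ on $\mathcal C_n$ is at most $\sum_{B_n}D\bar\chi_i$. This is $O(n^d)$ by (3) with $f=0$.

Next take $f=f_k$. By (Poin) applied to $\bar g$,
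$$\min_c\sum_{\mathcal C_n}|\chi_i-c|\le\|f_k\|_\infty|B_n|+Cn\sum_{B_n}D\bar g.$$
Divide by $n^{d+1}$, let $n\to\infty$ using (3), and then let $k\to\infty$. ∎

**Proposition 4.** *Almost surely, $\max_{\mathcal C_n}|\chi|=o(n)$.*

*Proof.* By Lemma 1 and the ergodic theorem, $\|w\|_{\ell^p(B_{2n})}=O(n^{d/p})$ almost surely. Fix $\omega$ for which this and Lemma 3 hold. Fix a coordinate $i$ and $0<\varepsilon<2^{-d-2}$. For large $n$ put
$$m(n)=\max_{\mathcal C_n}\chi_i-\min_{\mathcal C_n}\chi_i.$$
Since $\chi(\pi(0))=0$, it suffices to prove that $m(n)=o(n)$.

Let $c$ be a median of $\chi_i$ on $\mathcal C_{2n}$. It minimizes $\sum_{\mathcal C_{2n}}|\chi_i-c|$, and $|\chi_i-c|\le m(2n)$ on $\mathcal C_{2n}$. Define
$$\psi(x)=x_i+c+\varepsilon n+m(2n)\Big(\frac{|x|}{n}-1\Big)_+,\qquad A=\{x\in\mathcal C_{2n}:h_i(x)>\psi(x)\}.$$
We check that Lemma 2 applies and that $A$ is small.

- We have $D\psi\le K:=1+m(2n)/n$.
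- No point with $|x|=2n$ lies in $A$. Hence $\widehat A\subset\mathcal C_{2n}$, and so $h_i\le\psi$ on $\widehat A\setminus A$.
- On $A$ we have $\chi_i-c>\varepsilon n$. Hence $|A|=o(n^d)$, by Lemma 3(b) and Markov's inequality.

Lemma 2 bounds $h_i-\psi$ on $A$ by $K\cdot O(n^{d/p})\cdot o(n^{d\gamma})=K\cdot o(n)$. So for all large $n$ we have $h_i-\psi\le\varepsilon Kn$ throughout $\mathcal C_{2n}$. On $\mathcal C_n$ this reads
$$\chi_i-c\le2\varepsilon n+\varepsilon m(2n).$$

Changing the signs of $h_i$, $x_i$, $\chi_i$ and $c$ gives the same bound for $c-\chi_i$. Adding the two bounds, we find that $\alpha(n)=m(n)/n$ satisfies
$$\alpha(n)\le4\varepsilon\big(1+\alpha(2n)\big)\quad\text{for all large }n.$$
Iterating $k$ times gives
$$\alpha(n)\le\sum_{j=1}^k(4\varepsilon)^j+(4\varepsilon)^k\alpha(2^kn).$$
For fixed $n$, Lemma 3(b) gives $\alpha(2^kn)=O(2^{k(d-1)})$. Since $4\varepsilon<2^{-d}$, the last term tends to $0$ as $k\to\infty$. Thus $\alpha(n)\le8\varepsilon$ for all large $n$, and $\varepsilon$ was arbitrarily small. ∎

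## 5. Proof of the theorem

What remains is the standard martingale argument, which we include in full.

**The environment chain.** Sample $\omega$ from $\mathbb P_0$ and put $\omega_k=\tau_{X_k}\omega$. Since edge reversal preserves $\mu$, this Markov chain is reversible with respect to $\mathbb P_0$, and hence stationary.

Let $E$ be an invariant set, so that $\mathbf 1_E(\omega_1)=\mathbf 1_E(\omega_0)$ almost surely. Then $\partial\mathbf 1_E=0$ $\mu$-almost everywhere. As $\mathcal C$ is connected, $x\mapsto\mathbf 1_E(\tau_x\omega)$ is almost surely constant on $\mathcal C$. So $E$ agrees $\mathbb P_0$-almost surely with the shift-invariant event $\{\tau_x\omega\in E\text{ for some }x\in\mathcal C\}$. Hence $\mathbb P_0(E)\in\{0,1\}$, and the chain is ergodic.

**The martingale.** By Lemma 3(a), $M_k=h(X_k)$ is a $\mathbf P_\omega$-martingale with $M_0=0$. Each $M_k$ takes finitely many values, so it is square integrable. Define
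$$V(\omega)=\frac1{2d}\sum_{e\in U\cap\mathcal C}H(\omega,e)H(\omega,e)^{\mathsf T},\qquad W_N(\omega)=\frac1{2d}\sum_{e\in U\cap\mathcal C}|H(\omega,e)|^2\mathbf 1_{\{|H(\omega,e)|>N\}}.$$
Both are $\mathbb P_0$-integrable. Given the past, the increment $M_{k+1}-M_k$ has covariance $V(\omega_k)$, and its second moment restricted to sizes above $N$ is $W_N(\omega_k)$.

By the ergodic theorem and Fubini's theorem, for $\mathbb P_0$-almost every $\omega$ we have, $\mathbf P_\omega$-almost surely,
$$\frac1n\sum_{k<n}V(\omega_k)\to\Sigma:=\mathbb E_0V,\qquad \frac1n\sum_{k<n}W_N(\omega_k)\to\mathbb E_0W_N\quad(N\in\mathbb N).$$
For each $N$ we have $W_{\varepsilon\sqrt n}\le W_N$ for large $n$, and $\mathbb E_0W_N\to0$ as $N\to\infty$. Both hypotheses of the martingale invariance principle follow. So under $\mathbf P_\omega$, the process $M_{nt}/\sqrt n$ converges in law on every $[0,T]$ to Brownian motion with covariance $\Sigma$.

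**Removing the corrector.** Let $0<\varepsilon\le\frac12$. By Proposition 4, there is $b=b(\omega,\varepsilon)<\infty$ with $|\chi(x)|\le\varepsilon|x|+b$ on $\mathcal C$. Since $|x|\le|h(x)|+|\chi(x)|$, we get $|\chi(x)|\le2\varepsilon|h(x)|+2b$. Therefore
$$\max_{k\le nT+1}\frac{|X_k-M_k|}{\sqrt n}\le2\varepsilon\max_{k\le nT+1}\frac{|M_k|}{\sqrt n}+\frac{2b}{\sqrt n}.$$
The maximum on the right is tight, and $\varepsilon$ is arbitrary. So the left side tends to $0$ in $\mathbf P_\omega$-probability, and $X_{nt}/\sqrt n$ has the same limit as $M_{nt}/\sqrt n$.

**Nondegeneracy.** Suppose that $\xi^{\mathsf T}\Sigma\xi=0$ for some $\xi\ne0$. Then $\xi\cdot H=0$ $\mu$-almost everywhere, so $\xi\cdot h$ is almost surely constant on $\mathcal C$. Proposition 4 gives $\max_{x\in\mathcal C_n}|\xi\cdot x|=o(n)$. Thus $\mathcal C_n$ lies in a slab of width $o(n)$, and $|\mathcal C_n|=o(n^d)$. This contradicts the ergodic theorem, by which $|\mathcal C_n|/|B_n|\to\mathbb P(0\in\mathcal C)>0$.

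**Isotropy.** Suppose that a lattice symmetry $Q$ fixing $0$ preserves $\mathbb P$. Then it preserves $\mathbb P_0$, and $QX$ is the walk in the transformed environment. Hence $Q\Sigma Q^{\mathsf T}=\Sigma$. Coordinate reflections force the off-diagonal entries of $\Sigma$ to vanish. Rotations by $\pi/2$ force its diagonal entries to be equal. ∎
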